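\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\X{\mathcal X}
\newcommand\D{\mathbb D}
\newcommand\UX{\mathbb U\mathcal X}
\newcommand\VX{\mathbb V\mathcal X}
\newcommand\HX{\mathbb H\mathcal X}
\newcommand\TX{\mathbb T\mathcal X}
\newcommand\R{\mathbb R}
\newcommand\E[1]{\mathcal E_{#1}\,}
\newcommand\avg{\mathsf{avg}}
\newcommand\WP{\mathrm{wp}}
\newcommand\mix{\mathbin{{}_p{+}}}
\newcommand\hint[1]{\qquad\text{``#1''}}

\title[Uncertainty transformers by least squares]{Uncertainty transformers by least squares:\\ a short proof of the duality for\\ abstract Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abstract Hidden Markov Models, uncertainty transformers, refinement, convex order}

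\begin{document}

\begin{abstract}
Abstract Hidden Markov Models, abstract HMM's, denote probabilistic programs whose hidden state can leak. McIver, Morgan and Rabehaja proved that every linear, monotonic, total and 1-Lipschitz transformer of uncertainty measures comes from exactly one of them. That proof uses the Stone--Weierstrass theorem, a continuous extension of operators, the Riesz representation theorem and a form of the Blackwell--Strassen theorem.

We give a short proof that invokes none of those four. One least-squares argument in Euclidean space, together with the compactness already present in the model, produces both the program's outputs and the witnesses to the refinements between them. The proof works for any compact metric state space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and overview}
In the semantics of McIver, Morgan and Rabehaja \cite{MMR}, a program with hidden state in $\X$ can be read in two directions. Forwards it is a function $h$ from priors to \emph{hyper-distributions}, which are distributions of posteriors. Backwards it is a transformer $\WP.h$, which turns a measure of the adversary's final uncertainty into a function of the prior. Their main result, the \emph{Characterisation of transformers} \cite[\S9.4]{MMR}, says that every transformer $t$ with the appropriate properties is $\WP.h$ for a unique continuous and super-linear $h$.

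A proof must solve two existence problems. It must find the hyper-distribution $h.\pi$ for each prior $\pi$. And since super-linearity asserts a refinement, it must find that refinement's witness, which is a distribution of hyper-distributions.

In \cite{MMR} the problems are treated separately. For the first, the uncertainty measures are shown to span a dense algebra of continuous functions, $t$ is extended to its closure, and the Riesz theorem is applied. For the second, the ``Coriaceous'' completeness theorem is quoted from earlier work. It is a form of the theorem of Blackwell and Strassen \cite{Bla,Str}.

Our observation is that the second problem can be solved before the first, and that the first then disappears. The witness is determined well enough by linear equations whose right-hand sides are values of $t$, so one can look for it without having any hyper-distributions in hand. Averaging the witness then gives $h.\pi$.

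\subsection{Principal contributions and aims}
Our aim is a complete and elementary proof of the characterisation, which is Thm.~\ref{main} below. It has three ingredients.
\begin{itemize}
\item An explicit formula places a concave function between two given functions (Lem.~\ref{sandwich}).
\item That formula forces the least-squares error in any finite set of the witness's equations to be zero (Lem.~\ref{witness}). This one step replaces the operator extension, the Riesz theorem and the completeness theorem.
\item Truncating an uncertainty measure reveals the probability of a superlevel set (Lem.~\ref{unique}). This gives uniqueness with no density theorem.
\end{itemize}
From \cite{MMR} we take only definitions. The completeness theorem comes out as a corollary (Cor.~\ref{complete}). The origins of the ingredients are discussed in \S\ref{related}.

\subsection{General notations}
We keep the conventions of \cite{MMR}. A dot is function application, so that $t.u.\pi$ means $(t(u))(\pi)$. The integral of $f$ against $\delta$ is $\E{\delta}f$, the point distribution at $s$ is $[s]$, and $x\mix y$ abbreviates $px+(1{-}p)y$ for $0\le p\le1$. Real-valued functions are ordered pointwise, and a real number also stands for the constant function with that value.

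\section{Abstract HMM's and their transformers: review}\label{review}

\subsection{Distributions and hypers}
For a compact metric space $S$, let $\D S$ be its Borel probability measures with the Kantorovich metric $\sup_f|\E{\delta}f-\E{\delta'}f|$, where $f$ ranges over the 1-Lipschitz functions. The average $\avg\colon\D^2S\to\D S$ and the push-forward $\D\varphi$ of a continuous map $\varphi$ satisfy
\begin{equation}\label{monad}
 \E{\avg.W}f=\int\E{\delta}f\;\mathrm dW(\delta)
 \qquad\text{and}\qquad
 \E{\D\varphi.\delta}f=\E{\delta}(f\circ\varphi).
\end{equation}
The map $\avg$ preserves weighted sums, and $\avg.[\delta]=\delta$. We use these standard facts.
\begin{enumerate}
\item[(F1)] The space $\D S$ is compact \cite[Ch.~II, Thm.~6.4]{Par}.
\item[(F2)] The map $\avg$ is continuous, and so is $\delta\mapsto\E{\delta}f$ for continuous $f$ \cite{Dud,Gir}.
\item[(F3)] Two probability measures that agree on a family of sets closed under binary intersection agree on the $\sigma$-algebra it generates \cite[Thm.~3.3]{Bil}.
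\end{enumerate}
Facts (F1) and (F2) are already needed to set up the model \cite[\S7]{MMR}. Because (F1) is often derived from the Riesz theorem, \S\ref{compact} recalls a direct proof.

The state space $\X$ is finite and non-empty. The metric on $\D\X$ is $d(\rho,\sigma)=\frac12\sum_x|\rho_x-\sigma_x|$, which is at most $1$ and is jointly convex in $(\rho,\sigma)$. The elements of $\D^2\X$ are called \emph{hypers}; they need not have finite support.

\subsection{The forward and backward spaces}

\begin{defi}[Refinement]\label{refine}
For hypers $\Delta_S,\Delta_I$, the relation $\Delta_S\sqsubseteq\Delta_I$ holds if some \emph{witness} $W\in\D^3\X$ has $\avg.W=\Delta_S$ and $\D\avg.W=\Delta_I$.
\end{defi}

\begin{defi}[Abstract HMM's]
The set $\HX$ consists of the continuous functions $h\colon\D\X\to\D^2\X$ that are \emph{super-linear}, meaning that for all $\pi_1,\pi_2$ and $p$
\[
 h.\pi_1\mix h.\pi_2\quad\sqsubseteq\quad h.(\pi_1\mix\pi_2).
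\]
\end{defi}

\begin{defi}[Uncertainty measures and transformers]
The set $\UX$ of \emph{uncertainty measures} consists of the continuous concave functions $\D\X\to[0,\infty)$. The set $\TX$ of \emph{transformers} consists of the functions $t\colon\UX\to\UX$ that are
\begin{itemize}
\item \emph{linear}: $t.(c_1u_1+c_2u_2)=c_1\,t.u_1+c_2\,t.u_2$ for $c_1,c_2\ge0$;
\item \emph{monotonic}: $u_1\le u_2$ implies $t.u_1\le t.u_2$;
\item \emph{total}: $t.1=1$; and
\item \emph{1-Lipschitz} for the uniform metric.
\end{itemize}
For $h\in\HX$, define $\WP.h$ by $\WP.h.u.\pi:=\E{h.\pi}u$.
\end{defi}

\section{From scores to hypers}\label{scores}

\subsection{Scores, and a concave sandwich}
At a fixed prior, a transformer assigns a number to each uncertainty measure. We name such assignments.

\begin{defi}[Score]
A \emph{score} is a linear, monotonic and total function $a\colon\UX\to\R$. We write $a\le b$ if $a.u\le b.u$ for all $u\in\UX$.
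\end{defi}

Let $\VX$ be the vector space of differences $u-v$ with $u,v\in\UX$. We apply a score to a difference by $a.(u-v):=a.u-a.v$. This is unambiguous, since $u-v=u'-v'$ gives $u+v'=u'+v$ and so $a.u+a.v'=a.u'+a.v$. On $\VX$ the score is linear and fixes constants. It is also monotonic, since $u-v\ge0$ gives $a.u\ge a.v$.

\begin{lem}[Sandwich]\label{sandwich}
Let $a\le b$ be scores. If $f,g\in\VX$ satisfy $\E{\Delta}f\le g.(\avg.\Delta)$ for every hyper $\Delta$, then $a.f\le b.g$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. As $g$ is bounded and uniformly continuous, there is $k\ge0$ such that $g.\sigma-k\,d(\sigma,\rho)\le g.\rho+\varepsilon$ for all $\sigma,\rho\in\D\X$. Define
\begin{equation}\label{envelope}
 w.\rho\quad:=\quad\sup_{\Delta\in\D^2\X}\bigl(\E{\Delta}f-k\,d(\avg.\Delta,\rho)\bigr).
\end{equation}
Taking $\Delta=[\rho]$ shows $f\le w$. The hypothesis and the choice of $k$ show $w\le g+\varepsilon$.

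The bracketed expression is $k$-Lipschitz in $\rho$, so $w$ is continuous. It is also jointly concave in $(\Delta,\rho)$, so its supremum $w$ over $\Delta$ is concave. Adding a large enough constant therefore puts $w$ in $\UX$. Hence $w\in\VX$ and $a.w\le b.w$, and by monotonicity
\[
 a.f\quad\le\quad a.w\quad\le\quad b.w\quad\le\quad b.g+\varepsilon.
\]
Now let $\varepsilon$ tend to $0$.
\end{proof}

\subsection{Witnesses by least squares}
The next lemma is the centre of the proof. It does not assume that its scores come from hypers.

\begin{lem}[Ordered scores have a witness]\label{witness}
For any scores $a\le b$ there is $W\in\D^3\X$ such that
\begin{equation}\label{goal}
 \E{\avg.W}u=a.u\qquad\text{and}\qquad\E{\D\avg.W}u=b.u\qquad\text{for all }u\in\UX.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{monad} and (F2), the two left-hand sides are the $W$-integrals of the continuous functions $\Delta\mapsto\E{\Delta}u$ and $\Delta\mapsto u.(\avg.\Delta)$. They are thus continuous and affine in $W$. In particular each equation defines a closed subset of the compact space $\D^3\X$, so it suffices to solve \eqref{goal} for finitely many $u_1,\dots,u_n$.

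Collect the errors in a vector $e.W\in\R^{2n}$, with coordinates
\[
 (e.W)_i:=a.u_i-\E{\avg.W}u_i,\qquad
 (e.W)_{n+i}:=\E{\D\avg.W}u_i-b.u_i\qquad(1\le i\le n).
\]
The image of $e$ is compact and convex. Let $z$ be its point of least Euclidean norm; we must show $z=0$. For any $W$, the function $s\mapsto|z+s(e.W-z)|^2$ on $[0,1]$ is least at $s=0$. Its derivative there is non-negative, that is $|z|^2\le\langle z,e.W\rangle$.

Put $f:=\sum_{i\le n}z_iu_i$ and $g:=\sum_{i\le n}z_{n+i}u_i$. For $W=[\Delta]$ the last inequality reads
\[
 |z|^2\quad\le\quad a.f-\E{\Delta}f+g.(\avg.\Delta)-b.g.
\]
With the constant $c:=a.f-b.g-|z|^2$, we therefore have
\begin{align*}
 &\E{\Delta}f\le(g+c).(\avg.\Delta)\quad\text{for all hypers }\Delta\\
 \text{hence}\quad&a.f\le b.g+c&&\hint{Lem.~\ref{sandwich} for $f$ and $g+c$}\\
 \text{hence}\quad&|z|^2\le0,&&\hint{definition of $c$}
\end{align*}
and so $z=0$.
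\end{proof}

\subsection{Uniqueness by truncation}

\begin{lem}[Uncertainty measures determine hypers]\label{unique}
If hypers $\Delta,\Delta'$ satisfy $\E{\Delta}u=\E{\Delta'}u$ for all $u\in\UX$, then $\Delta=\Delta'$.
\end{lem}

\begin{proof}
The set $\UX$ is closed under pointwise minimum. For $u\in\UX$, the functions
\[
 n\,\bigl(\min(u,1+\tfrac1n)-\min(u,1)\bigr)
\]
therefore have equal integrals under $\Delta$ and $\Delta'$. They increase with $n$ to the indicator of $\{u>1\}$, so $\Delta$ and $\Delta'$ agree on that set.

These sets are closed under intersection, again by taking minima. They include the open ball of radius $r$ about any $\sigma$, for which take $u=1+r-d(\cdot,\sigma)$. Since $\D\X$ is separable they generate its Borel sets, and (F3) applies.
\end{proof}

\section{Recovering an abstract HMM from its transformer}

\subsection{The characterisation}

\begin{thm}[{Characterisation of transformers \cite[\S9.4]{MMR}}]\label{main}
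Every $t\in\TX$ equals $\WP.h$ for exactly one $h\in\HX$.
\end{thm}

\begin{proof}
For each prior $\pi\in\D\X$, the function $t_\pi\colon u\mapsto t.u.\pi$ is a score.

\smallskip\noindent\underline{Existence and uniqueness:}
Take $W$ from Lem.~\ref{witness} with $a=b=t_\pi$, and set $h.\pi:=\avg.W$. Then
\begin{equation}\label{represent}
 \E{h.\pi}u=t.u.\pi\qquad\text{for all }u\in\UX.
\end{equation}
This is the equation $\WP.h=t$ at $\pi$, and by Lem.~\ref{unique} no other choice of $h.\pi$ satisfies it. It remains to show $h\in\HX$.

\smallskip\noindent\underline{Continuity:}
Let $\pi_n\to\pi$, and let $\Delta$ be the limit of any convergent subsequence of $h.\pi_n$. Each $t.u$ is continuous, so \eqref{represent} and (F2) give $\E{\Delta}u=t.u.\pi$ for all $u\in\UX$. Thus $\Delta=h.\pi$ by Lem.~\ref{unique}. Since $\D^2\X$ is compact, $h.\pi_n\to h.\pi$.

\smallskip\noindent\underline{Super-linearity:}
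Consider the scores $a:=t_{\pi_1}\mix t_{\pi_2}$ and $b:=t_{\pi_1\mix\pi_2}$. Each $t.u$ is concave, so $a\le b$. Take $W$ from Lem.~\ref{witness}. Comparing \eqref{goal} with \eqref{represent} and using Lem.~\ref{unique}, we get
\[
 \avg.W=h.\pi_1\mix h.\pi_2\qquad\text{and}\qquad\D\avg.W=h.(\pi_1\mix\pi_2).
\]
So $W$ is the witness that Def.~\ref{refine} requires.
\end{proof}

\subsection{What else the proof gives}
The Lipschitz condition on $t$ was never used. (It follows from the other three conditions, applied to $u\le v+\|u-v\|_\infty$.) Nor was finiteness of $\X$ essential: we needed only that $\D\X$ is compact and that $d$ is jointly convex and at most $1$. These hold for the Kantorovich metric over any compact metric $\X$, rescaled to have diameter at most $1$. Thm.~\ref{main} is therefore true in that generality, with the same proof.

We have also proved the completeness theorem that the original argument quotes.

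\begin{cor}[Completeness]\label{complete}
If hypers $\Delta_S,\Delta_I$ satisfy $\E{\Delta_S}u\le\E{\Delta_I}u$ for all $u\in\UX$, then $\Delta_S\sqsubseteq\Delta_I$.
\end{cor}

\begin{proof}
Apply Lem.~\ref{witness} to the scores $u\mapsto\E{\Delta_S}u$ and $u\mapsto\E{\Delta_I}u$, and then Lem.~\ref{unique}.
\end{proof}

Conversely, Cor.~\ref{complete} is essentially a special case of Thm.~\ref{main}, so every proof of the theorem has to account for it. To see that, take distinct states $x,x'$ and define
\[
 t.u.\pi\quad:=\quad\E{\Delta_S}u+4\pi_x(1-\pi_x)\bigl(\E{\Delta_I}u-\E{\Delta_S}u\bigr).
\]
Under the corollary's hypothesis $t$ is a transformer. By Lem.~\ref{unique}, the corresponding $h$ sends $[x]$ and $[x']$ to $\Delta_S$ and sends their midpoint to $\Delta_I$. Super-linearity there says $\Delta_S\sqsubseteq\Delta_I$.

\section{Related work}\label{related}
Thm.~\ref{main} and its setting are due to McIver, Morgan and Rabehaja \cite{MMR}, building on the measure-theoretic refinement order of McIver, Meinicke and Morgan \cite{MMM}. We know of no earlier proof of the theorem by a route other than theirs.

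Cor.~\ref{complete} is classical. It goes back to Blackwell \cite{Bla}, to Cartier, Fell and Meyer \cite{CFM}, and to Strassen \cite{Str}; Fritz and Perrone \cite{FP} discuss the monadic form of the order under the name ``partial evaluation''. The plan of separating convex sets and then taking a concave envelope belongs to the classical proofs. Closest to Lem.~\ref{witness} is Cartier's argument, presented by Phelps \cite{Phe}, which writes an ordered pair of measures as a mixture of pairs $(\Delta,[\avg.\Delta])$.

The other devices are borrowed too. Formula \eqref{envelope} is the concave counterpart of the operator $\overline Q_\theta$ of Gozlan, Roberto, Samson and Tetali \cite[\S2]{GRST}. Backhoff-Veraguas, Beiglb\"ock and Pammer \cite{BBP} use measures on measures, in place of kernels, to gain compactness. The nearest-point inequality is the textbook proof of separation in Euclidean space, and the truncation in Lem.~\ref{unique} is familiar from Daniell--Stone integration. Our contribution is to run the argument on scores instead of measures, finitely many tests at a time, so that it constructs the measures as well as comparing them.

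There are several more recent proofs of Strassen's theorem. Armbruster \cite{Arm} uses Farkas' lemma for finite supports, and Hahn--Banach separation in $L^1$ beyond that case. (Finite supports would not suffice here, since every constant function $\D\X\to\D^2\X$ is an abstract HMM.) Gozlan et al.\ \cite[\S3]{GRST} deduce the theorem from their duality for weak transport costs, and Yang and Yang \cite{YY} from Fenchel--Rockafellar duality and the Krein--Milman theorem. All of these start from two given measures. Substituted into \cite{MMR}, any of them would replace only the appeal to completeness, leaving the density, extension and Riesz steps in place. The proof in \S\ref{scores} has none of those steps, and it needs no infinite-dimensional duality, measurable selection or disintegration.

\section{Conclusions and prospects}
The outputs of an abstract HMM and the refinements between them come from the same lemma: equal scores give an output, and ordered scores give a refinement. The two defining properties of $\HX$ then reflect the two analytic properties of $\UX$. Continuity of the functions $t.u$ makes $h$ continuous, and their concavity makes $h$ super-linear.

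Totality is what lets constants pass through a score in Lems.~\ref{sandwich} and~\ref{witness}. A natural next step is to adapt the argument to programs that may fail to terminate, whose transformers satisfy only $t.1\le1$.

\appendix
\section{Compactness without the Riesz theorem \quad[\S\ref{review}]}\label{compact}
We include this standard argument, based on Skorokhod's nested intervals \cite{Sko}, only to show that using (F1) does not bring the Riesz theorem back in.

Let $\delta_n$ be a sequence in $\D S$. Choose successively finer finite partitions $P_1,P_2,\dots$ of $S$ into non-empty Borel cells, those of $P_m$ having diameter at most $2^{-m}$, and pick a point $s_C$ in each cell $C$. By diagonalisation, pass to a subsequence along which every $\delta_n(C)$ has a limit $q_C$. The $q_C$ add up under subdivision and sum to $1$ on each $P_m$. So for each $m$ we can partition $[0,1)$ into half-open intervals $I_C$ of length $q_C$, for $C\in P_m$, nested in the same way as the cells.

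Let $Y_m\colon[0,1)\to S$ equal $s_C$ on $I_C$ for $C\in P_m$. For $m'\ge m$, the values of $Y_m$ and $Y_{m'}$ at any point lie in the same cell of $P_m$. Hence the $Y_m$ converge uniformly to a Borel map $Y$ that is within $2^{-m}$ of $Y_m$. Let $\delta$ be the image of Lebesgue measure under $Y$. For 1-Lipschitz $f$, which we may shift to vanish at some point, we get
\[
 |\E{\delta_n}f-\E{\delta}f|\quad\le\quad 2\cdot2^{-m}+\operatorname{diam}(S)\sum_{C\in P_m}|\delta_n(C)-q_C|.
\]
The bound does not depend on $f$. Letting $n$ and then $m$ tend to infinity shows that the subsequence converges to $\delta$ in the Kantorovich metric. Thus $\D S$ is compact.

\end{document}
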